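\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\cV{\mathcal{V}}

\begin{document}

\title[Limiting periods of middle convolutions]{Limiting periods of middle convolutions:\\ a short proof by way of Euler and Gauss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14D07, 32G20, 33C05, 44A15}

\begin{abstract}
We give a short, elementary proof of the theorem of da Silva, Kerr and
Pearlstein \cite{SKP} on the limiting periods of a family of Calabi-Yau
threefolds constructed by middle convolution. The Mellin transform of
the relevant period differs from a quotient of gamma functions by a
bounded amount, and the zeta values can be read off from this quotient.
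The argument is the same in every dimension, so it also proves their
conjecture for the family of 6-folds with Mumford-Tate group $G_2$.
Along the way we clarify the meaning of one rational coefficient in
their statement.
\end{abstract}
\maketitle

\section{Introduction}

The limiting mixed Hodge structure (LMHS) of a degeneration defined over
$\QQ$ is expected to remember its field of definition. According to a
conjecture of Green, Griffiths and Kerr \cite{GGK}, an extension of
$\QQ(-m)$ by $\QQ(0)$ occurring in it ($m>1$) should be classified by a
rational multiple of $\zeta(m)$. Da Silva, Kerr and Pearlstein
\cite{SKP} tested this on variations $\cV_d$ of weight $d$ and type
$(1,\ldots,1)$, which Dettweiler and Reiter \cite{DR} had built from
Katz's middle convolution \cite{Ka}. They reduce the question to the
asymptotics at $t=0$ of one explicit period $\Pi_d(t)$. For $d=3$, their
Theorem 5.6 gives the answer\footnote{Numbering in \cite{SKP} refers to
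the arXiv version.}
\begin{equation}\label{e:skp}
-\frac43\ell^3(s)+16\frac{\zeta(2)}{(2\pi i)^2}\ell(s)
-48\frac{\zeta(3)}{(2\pi i)^3},
\end{equation}
where $t=4^4s$ and $\ell(s)=\frac{\log s}{2\pi i}$. Their proof cuts the
domain of integration into four regions, and leads to double and
quadruple series. A combination of these is then evaluated by carrying
out part of the calculation for $d=6$, and invoking the fact that
$\cV_6$ has Mumford-Tate group $G_2$. The full answer for $d=6$ is left
as their Conjecture 5.7.

The main point of this note is that two classical identities for
${}_2F_1$ suffice. The Mellin transform of $\Pi_d$ is obtained by applying
a power of a positive integral operator to the constant function $1$.
Euler's transformation provides an eigenfunction of this operator which
is very close to $1$, and Gauss's sum evaluates it. As a result the polar
part of the Mellin transform at $z=0$ is, up to a normalizing constant,
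that of
\[
\left(\frac{\Gamma(\frac12)\Gamma(z)}{\Gamma(\frac12+z)}\right)^{d+1}
\frac{\Gamma(\frac12)\Gamma(\frac12+2z)}{\Gamma(\frac12+z)^2}.
\]
The whole argument is in \S3. It needs no subdivision, multiple series or
Hodge theory, and it uses no result of \cite{SKP}. Taking $d=3$ gives
\eqref{e:skp} (Theorem \ref{t:3}), and taking $d=6$ settles the
conjecture (Theorem \ref{t:6}).

A second point concerns the statement itself. Two polynomials in
$\ell(s)$ are identified in \cite{SKP}: the leading part of $\Pi_d$, and
the leading part of its mean over a small circle. They are slightly
different. Formula \eqref{e:skp} holds as printed for the mean, which is
the quantity computed there; for $\Pi_3$ itself, $16$ must be replaced by
$8$. We prove both formulas. The difference is a rational multiple of
$\ell(s)$, and has no effect on the extension class.

The passage between asymptotics and poles of a Mellin transform is
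classical \cite{FGD}, as is the termwise action of middle convolution on
power series (see \cite[\S4]{Os}). The idea of extracting limiting
periods from a Mellin transform is due to Bloch and Vlasenko \cite{BV},
following Golyshev and Zagier \cite{GZ}, and was developed by Kerr
\cite{Ke}. These works are the closest to ours, and in the
hypergeometric case they also arrive at gamma quotients. They assume a
singularity where the monodromy minus the identity has rank one, which is
not the case at $t=1$ for $\cV_3$ or $\cV_6$. For generic degenerations of
smooth projective hypersurfaces, there is also a recent approach through
GKZ systems \cite{AM}. The step that we have not found elsewhere is the
comparison with an eigenfunction in \S3.2.

\section{The periods and their leading parts}

For $d\geq1$ and $0<t<1$, put
\[
f_d:=(1-tx_d)(x_1-1)\prod_{j=2}^{d}(x_j-x_{j-1})
\prod_{j\text{ odd}}x_j\prod_{j\text{ even}}(x_j-1),
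\]
where $1\leq j\leq d$ in the last two products. The double covers
$w^2=f_d$ for $d=1,3,6$ are the families listed in
\cite[\S5.1]{SKP}.\footnote{For $d=6$ the polynomial printed there is
$-f_6$, which amounts to replacing $w$ by $iw$. Our sign is the one used
for the period in \cite[\S5.5]{SKP}.} In particular,
\[
f_3=(1-tx_3)(x_3-x_2)(x_2-x_1)\,x_3\,(x_2-1)\,x_1(x_1-1).
\]
The period in question is the integral of
$\frac{2^{d-1}}{(2\pi i)^d}\frac{dx_1\wedge\cdots\wedge dx_d}{w}$ over the
two sheets above a simplex on which $f_d>0$. That is,
\begin{equation}\label{e:period}
\Pi_d(t)=\frac{2^d}{(2\pi i)^d}I_d(t),\qquad
I_d(t):=\int_{1<x_1<\cdots<x_d<1/t}\frac{dx_1\cdots dx_d}{\sqrt{f_d}}.
\end{equation}

As usual at a point of unipotent monodromy, for small $t$ we have
\begin{equation}\label{e:exp}
\Pi_d(t)=\sum_{j=0}^{d}A_j(t)\ell^j(t),
\end{equation}
with each $A_j$ holomorphic at $0$. (For completeness, the Appendix
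contains a direct proof.) The \emph{leading part} of $\Pi_d$, which is
the period of the nilpotent orbit, is
\[
\Pi_d^{nilp}(t):=\sum_{j=0}^{d}A_j(0)\ell^j(t).
\]
Now continue \eqref{e:exp} to $|\arg t|<\pi$. On the circle
$|t|=\epsilon$ we have $\ell(t)=\ell(\epsilon)+v$ with $|v|<\frac12$, so
that
\begin{equation}\label{e:mean}
\frac{1}{2\pi i}\oint_{|t|=\epsilon}\Pi_d(t)\frac{dt}{t}
=\underbrace{\sum_{j=0}^{d}A_j(0)\int_{-1/2}^{1/2}
(\ell(\epsilon)+v)^j\,dv}_{=:\ \Pi_d^{av}(\epsilon)}
+\,O(\epsilon|\log\epsilon|^d).
\end{equation}
Thus $\Pi_d^{av}$ is obtained from $\Pi_d^{nilp}$ by a linear substitution
which fixes $1$ and $\ell$, and sends
\begin{equation}\label{e:sub}
\begin{gathered}
\ell^2\mapsto\ell^2+\tfrac1{12},\qquad
\ell^3\mapsto\ell^3+\tfrac14\ell,\qquad
\ell^4\mapsto\ell^4+\tfrac12\ell^2+\tfrac1{80},\\
\ell^6\mapsto\ell^6+\tfrac54\ell^4+\tfrac3{16}\ell^2+\tfrac1{448},
\quad\text{etc.}
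\end{gathered}
\end{equation}

The \emph{canonical normalization} is the change of coordinate
$t=\alpha s$ that removes the term in $\ell^{d-1}$. Since averaging
preserves the two highest coefficients, the same $\alpha$ serves for both
polynomials. We denote the results by $\tilde\Pi_d^{nilp}(s)$ and
$\tilde\Pi_d^{av}(s)$.

\begin{rem}\label{r:two}
In \cite[(5.3)]{SKP} the leading part of the contour integral
\eqref{e:mean} is equated with $\Pi_d^{nilp}(\epsilon)$; this omits the
lower terms in \eqref{e:sub}. The calculations of
\cite[\S\S5.3--5.5]{SKP} all start from the contour integral. Hence the
polynomial called $\tilde\Pi_d^{nilp}$ in Theorem 5.6 and Conjecture 5.7
there is our $\tilde\Pi_d^{av}$.
\end{rem}

\section{Mellin transform method}

We write $(a)_n=a(a+1)\cdots(a+n-1)$ and
${}_2F_1(a,b;c;y)=\sum_{n\geq0}\frac{(a)_n(b)_n}{n!\,(c)_n}y^n$. The two
identities we need \cite[Theorems 2.2.5 and 2.2.2]{AAR} are, for
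$a,b,c>0$,
\begin{align}
{}_2F_1(a,b;c;y)&=(1-y)^{c-a-b}\,{}_2F_1(c-a,c-b;c;y)&&(|y|<1),
\label{e:euler}\\
{}_2F_1(a,b;c;1)&=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}
&&(c>a+b).\label{e:gauss}
\end{align}

\subsection{The transform}
Let $z>0$ be real, and consider
\[
M_d(z):=\int_0^1I_d(t)\,t^{z-1}dt.
\]
On $(0,1)$ we use the measure $d\beta(u):=u^{z-1}(1-u)^{-1/2}du$, with
mass and moments
\begin{equation}\label{e:moments}
B:=\int_0^1d\beta=\frac{\Gamma(\frac12)\Gamma(z)}{\Gamma(\frac12+z)},
\qquad
\int_0^1u^n\,d\beta(u)=B\,\frac{(z)_n}{(z+\frac12)_n}.
\end{equation}

Set $x_0=1$, $x_{d+1}=1/t$, and $u_j=x_{j-1}/x_j$ for $1\leq j\leq d+1$.
Then $1<x_1<\cdots<x_d<1/t$ becomes the cube $(0,1)^{d+1}$, with
$t=u_1\cdots u_{d+1}$. The change is unimodular in logarithmic
coordinates, so $\frac{dt}{t}\prod\frac{dx_j}{x_j}$ becomes
$\prod\frac{du_j}{u_j}$. Moreover $1-tx_d=1-u_{d+1}$, and
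\[
x_j-x_{j-1}=x_j(1-u_j),\qquad x_j-1=x_j(1-u_1\cdots u_j).
\]
Writing $k=\lfloor d/2\rfloor$, we therefore have
\[
f_d=(x_1\cdots x_d)^2\prod_{j=1}^{d+1}(1-u_j)
\prod_{j=1}^{k}(1-u_1\cdots u_{2j}),
\]
whence
\[
M_d(z)=\int_{(0,1)^{d+1}}
\frac{d\beta(u_1)\cdots d\beta(u_{d+1})}
{\prod_{j=1}^{k}\sqrt{1-u_1\cdots u_{2j}}}.
\]
In terms of the operator
\[
(K\varphi)(y):=\int_0^1\!\!\int_0^1\frac{\varphi(uvy)}{\sqrt{1-uvy}}\,
d\beta(u)\,d\beta(v)
\]
on nonnegative functions on $[0,1]$, this reads
\begin{equation}\label{e:iterate}
M_d(z)=B^{d+1-2k}\,(K^k\mathbf{1})(1).
\end{equation}
For $d=3$ it is just $M_3=B^2\,(K\mathbf{1})(1)$.

\subsection{An eigenfunction}
Put $F(y):={}_2F_1(z,z;2z+\frac12;y)$.

\begin{lem}\label{l:eigen}
$KF=B^2F$.
\end{lem}
\begin{proof}
By \eqref{e:euler},
\[
\frac{F(y)}{\sqrt{1-y}}
=\sum_{n\geq0}\frac{(z+\frac12)_n^2}{n!\,(2z+\frac12)_n}\,y^n.
\]
Replace $y$ by $uvy$ and integrate term by term, all terms being
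nonnegative. By \eqref{e:moments}, the $n$th term is multiplied by
$B^2(z)_n^2/(z+\frac12)_n^2$.
\end{proof}

\begin{prop}\label{p:main}
$M_d(z)$ is finite for $z>0$, and as $z\to0^+$,
\[
M_d(z)=G_d(z)+O(1),\qquad\text{where}\quad
G_d(z):=B^{d+1}\,
\frac{\Gamma(\frac12)\Gamma(\frac12+2z)}{\Gamma(\frac12+z)^2}.
\]
\end{prop}
\begin{proof}
By \eqref{e:gauss}, the last fraction is $F(1)$. Its logarithmic
derivative vanishes at $z=0$, so $F(1)=1+O(z^2)$. Since $F$ has positive
Taylor coefficients,
\[
0\leq F(y)-1\leq(F(1)-1)\,y\qquad(0\leq y\leq1).
\]
Next, $1-uvy\geq\sqrt{(1-u)(1-v)}$ shows that $K$ sends the function $y$
to a function bounded by
$y\bigl(\int_0^1(1-u)^{-3/4}du\bigr)^2=16y$. As $K$ preserves
inequalities, applying $K^k$ and Lemma \ref{l:eigen} gives
\[
0\leq B^{2k}F(1)-(K^k\mathbf{1})(1)\leq16^k(F(1)-1)=O(z^2).
\]
Now multiply by $B^{d+1-2k}$, which is $O(z^{-2})$ because
$d+1-2k\leq2$, and use \eqref{e:iterate}.
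\end{proof}

\subsection{Reading off the leading part}
Write $\zeta_m:=\zeta(m)/(2\pi i)^m$, and let $[z^d]$ denote the
coefficient of $z^d$ in a power series.

\begin{prop}\label{p:all}
For every $d\geq1$, the canonical normalization is $t=4^{d+1}s$, and
\[
\tilde\Pi_d^{nilp}(s)=(-2)^d\,[z^d]\exp\Bigl(\ell(s)z
+\sum_{m\geq2}\frac{(2^m-2)(2^m-d-2)}{m}\,\zeta_mz^m\Bigr).
\]
\end{prop}
\begin{proof}
By \eqref{e:exp} and $M_d(1)<\infty$, we may write
\[
I_d(t)=\sum_{j=0}^{d}p_j\frac{(-\log t)^j}{j!}+R(t),\qquad
\int_0^1|R(t)|\frac{dt}{t}<\infty.
\]
Hence $M_d(z)=\sum_jp_jz^{-j-1}+O(1)$ as $z\to0^+$. By Proposition
\ref{p:main}, $\sum_jp_jz^{-j-1}$ is the polar part of $G_d$ at $0$.
In other words,
\begin{equation}\label{e:res}
\Pi_d^{nilp}(t)=\frac{2^d}{(2\pi i)^d}\,[z^d]
\bigl(t^{-z}\,z^{d+1}G_d(z)\bigr).
\end{equation}
The standard Taylor series
\begin{align*}
\log\Gamma(1+z)&=-\gamma z+\sum_{m\geq2}\zeta(m)\frac{(-z)^m}{m},\\
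\log\frac{\Gamma(\frac12+z)}{\Gamma(\frac12)}
&=-(\gamma+\log4)z+\sum_{m\geq2}(2^m-1)\zeta(m)\frac{(-z)^m}{m}
\end{align*}
(with $\gamma$ Euler's constant) give
\begin{align*}
\log(zB)&=z\log4-\sum_{m\geq2}(2^m-2)\zeta(m)\frac{(-z)^m}{m},\\
\log F(1)&=\sum_{m\geq2}(2^m-2)(2^m-1)\zeta(m)\frac{(-z)^m}{m}.
\end{align*}
Insert $z^{d+1}G_d=(zB)^{d+1}F(1)$ and $t=4^{d+1}s$ in \eqref{e:res}, and
replace $z$ by $-z/(2\pi i)$. The result is the stated polynomial. It has
degree $d$ and no term in $\ell^{d-1}(s)$, so $s$ is the canonical
coordinate.
\end{proof}

\section{The extension classes}

\subsection{The threefolds}
For $d=3$, the exponent in Proposition \ref{p:all} is
$\ell z-\zeta_2z^2+6\zeta_3z^3+\cdots$, so the coefficient of $z^3$ in the
exponential is $\frac16\ell^3-\zeta_2\ell+6\zeta_3$. We multiply by $-8$.
By \eqref{e:sub}, averaging then adds $-\frac13\ell=8\zeta_2\ell$, and we
have proved

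\begin{thm}\label{t:3}
In the canonical coordinate $s=t/4^4$,
\begin{align*}
\tilde\Pi_3^{av}(s)&=-\frac43\ell^3(s)
+16\frac{\zeta(2)}{(2\pi i)^2}\ell(s)-48\frac{\zeta(3)}{(2\pi i)^3},\\
\tilde\Pi_3^{nilp}(s)&=-\frac43\ell^3(s)
+8\frac{\zeta(2)}{(2\pi i)^2}\ell(s)-48\frac{\zeta(3)}{(2\pi i)^3}.
\end{align*}
\end{thm}

The first line is \cite[Theorem 5.6]{SKP} (see Remark \ref{r:two}). In
the conventions of that theorem, the common constant term is the
extension class $\xi\in\CC/\QQ$ of the LMHS of $\cV_3$.

\subsection{The 6-folds}
For $d=6$, the exponent is
\[
\ell z-4\zeta_2z^2+28\zeta_4z^4+144\zeta_5z^5
+\tfrac{1736}{3}\zeta_6z^6+\cdots.
\]
Since $\zeta_2=-\frac1{24}$, $\zeta_4=\frac1{1440}$ and
$\zeta_6=-\frac1{60480}$, its exponential is
\[
e^{\ell z}\Bigl(1+\frac{z^2}{6}+\frac{z^4}{30}+144\zeta_5z^5
-\frac{z^6}{180}+\cdots\Bigr).
\]
Taking $64$ times the coefficient of $z^6$, and then applying
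\eqref{e:sub}, yields

\begin{thm}\label{t:6}
In the canonical coordinate $s=t/4^7$, with $\ell=\ell(s)$,
\begin{align*}
\tilde\Pi_6^{av}(s)&=\frac4{45}\ell^6+\frac59\ell^4+\frac{47}{36}\ell^2
+9216\frac{\zeta(5)}{(2\pi i)^5}\ell-\frac{263}{1008},\\
\tilde\Pi_6^{nilp}(s)&=\frac4{45}\ell^6+\frac49\ell^4+\frac{16}{15}\ell^2
+9216\frac{\zeta(5)}{(2\pi i)^5}\ell-\frac{16}{45}.
\end{align*}
\end{thm}

The first line proves \cite[Conjecture 5.7]{SKP}, including the predicted
coefficient $\frac59$. By \cite[\S5.2]{SKP}, the extension class for
$\cV_6$ is $-\frac12$ times the coefficient of $\ell$. So it is
$-4608\,\zeta(5)/(2\pi i)^5$, as the conjecture of \cite{GGK} requires.

\begin{rem}
In \cite{SKP}, the absence of $\zeta(3)$ for $d=6$ is deduced from the
group $G_2$. Here it comes from the vanishing of $2^3-d-2$. Likewise, the
``$G_2$-identity'' of \cite[Lemma 5.5]{SKP} can be recovered without
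$G_2$, by equating the constant term in Theorem \ref{t:3} with the
expression for it reached just before that lemma.
\end{rem}

\appendix

\section{The expansion at the puncture}

The existence of \eqref{e:exp} is part of the setting in \cite{SKP}. We
verify it here for all $d$. The only input from \S3 is the finiteness of
$M_d(1)$, whose proof did not use \eqref{e:exp}.

\begin{lem}
For small $t>0$, $I_d(t)$ is a polynomial in $\log t$ of degree at most
$d$, with coefficients holomorphic at $t=0$.
\end{lem}
\begin{proof}
Putting $y=1/x_d$ in \eqref{e:period} gives
\[
I_d(t)=\int_t^1\frac{\varphi_d(y)}{\sqrt{1-t/y}}\,\frac{dy}{y}.
\]
Here $\varphi_d=I_{d-1}$ for odd $d$ and
$\varphi_d=(1-y)^{-1/2}I_{d-1}$ for even $d$, with
$I_0(y):=(1-y)^{-1/2}$. Integrating in $t$ gives
$M_d(1)=2\int_0^1\varphi_d\,dy$, so $\varphi_d$ is integrable. By
induction, there is a $\delta\in(0,1)$ such that
\[
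\varphi_d(y)=\sum_{j<d}\sum_{n\geq0}b_{jn}y^n\log^jy\quad(0<y\leq\delta),
\qquad\sum_{j,n}|b_{jn}|(2\delta)^n<\infty.
\]

The integral over $[\delta,1]$ is holomorphic for $|t|<\delta$. On
$(t,\delta]$, expand $(1-t/y)^{-1/2}=\sum_mc_m(t/y)^m$, where
$0<c_m=O((m+1)^{-1/2})$. For an integer $r$, the function
$y^{r-1}\log^jy$ has a primitive $y^rQ_{r,j}(\log y)$, where $Q_{r,j}$ is
a polynomial of degree at most $j+1$ with coefficients $O(1/(1+|r|))$.
So the integral over $(t,\delta]$ equals
\[
\sum_{j,n,m}b_{jn}c_m\Bigl\{t^m\delta^{n-m}Q_{n-m,j}(\log\delta)
-t^nQ_{n-m,j}(\log t)\Bigr\}.
\]
Since $\sum_mc_m/(1+|n-m|)=O(n+1)$, the coefficient of each power of
$\log t$ converges absolutely and uniformly on $|t|\leq\delta$.
\end{proof}

\end{document}
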